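\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CV}{\mathcal{C}_V}
\newcommand{\CVV}{\mathcal{C}_{V\otimes V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\bf A short proof of the categorical formulation\\
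of the Cardy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a strongly rational vertex operator algebra. Kong proved that
the open-closed field algebras over $V$ which carry nondegenerate invariant
bilinear forms and satisfy the modular invariance and Cardy conditions are
exactly the Cardy $\CV|\CVV$-algebras. We give a shorter proof. The action
of $\tau\mapsto-1/\tau$ on all one-point traces of intertwining operators is
obtained from Zhu's theorem by expanding a single two-point function at two
corners of a period parallelogram. One relation in $SL(2,\mathbb Z)$ fixes
all the constants. Each side of the Cardy condition is then recognized as a
trace and transformed by this formula.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

In the construction of conformal field theories from vertex operator
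algebras, the genus-zero part of an open-closed theory is described by an
open-closed field algebra with nondegenerate invariant bilinear forms
\cite{HK1,K1,K2}. Two more consistency conditions arise in genus one. The
first is the modular invariance of the one-point functions on a torus. The
second is the Cardy condition: an annulus with a field on each boundary
circle has the same correlation function whether it is made by closing up a
strip or by joining two discs with a tube. Both are identities between
analytic functions. The setting in which they become algebraic is provided
by the following theorem.

\begin{thm}[Huang \cite{H2,H3}]\label{huang}
Let $V$ be a simple $C_2$-cofinite vertex operator algebra with
$V_{(n)}=0$ for $n<0$, $V_{(0)}=\C\one$ and $V'\cong V$, whose
$\mathbb N$-gradable weak modules are completely reducible. Then the
category $\CV$ of $V$-modules, with the Huang--Lepowsky tensor product, is a
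modular tensor category.
\end{thm}

\begin{ass}
From now on $V$ is as in Theorem \ref{huang}, and $c$ is its central charge.
\end{ass}

The main theorem of Kong's paper \cite{K3} identifies the open-closed field
algebras over $V$ satisfying the two genus-one conditions with the Cardy
$\CV|\CVV$-algebras, which are defined in purely categorical terms and were
studied further in \cite{KR}. We reprove it, under the same hypotheses, as
Theorem \ref{main}.

Most of the work in \cite{K3} goes into a formula for the transformation
$S:\tau\mapsto-1/\tau$ on traces of intertwining operators. The two
monodromies $\alpha,\beta$ of the space of all two-point functions are
computed with fusing matrices and converted into graphs. A candidate for $S$
is checked against $S\alpha=\beta S$, and a uniqueness result of \cite{HK2}
identifies it with $S$ up to a scalar. The scalar is found by computing
$S^2$ and comparing with the modular group relations of \cite{BK}. A separate
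long calculation rewrites the closed channel of the annulus as a trace.

Our proof needs no fusing matrices, no uniqueness result and no computation
of $S^2$. For a module $M$ we consider one function, the trace over $M$ of
two intertwining operators with intermediate module $V$. At one corner of
the period parallelogram, its expansion contains every one-point trace over
$M$. At the next corner it contains only traces of vertex operators of $V$,
to which Zhu's theorem applies. Comparing the corners gives $S$ and $S^{-1}$
at once. The closed channel is reduced to two short identities for the disc.

Comparing expansions of two-point functions on a torus is the method of
Moore and Seiberg \cite{MS} and Huang \cite{H2}, and we claim no novelty for
it. The closest earlier statement that we know is McRae's formula \cite{Mc}
for the $S$-transform of a character in terms of that of $V$ and open Hopf
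links. In the semisimple setting it is the case $X=V$ of Lemma \ref{key}.
Wang and Yang \cite{WY} use identities of the same kind. The point here is
that this comparison gives $S$ for insertions from arbitrary modules, and
that little else is needed for Kong's theorem.

Besides Theorem \ref{huang} and basic facts on Zhu's algebra, we quote the
genus-zero results of \cite{K1,K2}, Huang's convergence and associativity
theorem for traces, and Zhu's theorem. Each is stated where it is used.
From \cite{K3} we take only definitions, written here in symbols instead of
pictures. Its results on dioperads, Ishibashi states and examples are neither
used nor reproved.

Section 1 recalls the genus-zero theory. In Section 2 we write the Cardy
condition as an identity between one-point traces. In Section 3 we compute
$S$. Section 4 contains the categorical formulations and the main theorem.

\medskip\noindent
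{\it Notation.} $\HH$ is the upper half plane, $\tau'=-1/\tau$, and
$q_z^s=e^{2\pi izs}$. Positive numbers have argument $0$. Other arguments
are specified when they matter, and they add under multiplication.

\section{Open-closed field algebras}

Section 1.1 fixes our conventions for $\CV$, which are those of
\cite{K2,K3}. Section 1.2 gives the categorical form of the genus-zero data.

\subsection{The category $\CV$}

We write $XY$ for $X\bt Y$ and $1$ for identity morphisms, and we suppress
associativity and unit isomorphisms. Let $W_a$, $a\in\I$, represent the
irreducible modules, with $W_0=V$. Their lowest weights $h_a$ are rational
\cite{DLM}, and their categorical dimensions $d_a$ are nonzero. We write
$1_a$ for the identity of $W_a$.

A morphism $f:XM\to N$ corresponds to an intertwining operator
$\Y_f=f\circ\Y_\bt$, where the coefficients of the universal operator
$\Y_\bt$ span $XM$. We have
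\begin{equation}\label{scale}
\lambda^{L(0)}\Y_f(x,z)\lambda^{-L(0)}=\Y_f(\lambda^{L(0)}x,\lambda z).
\end{equation}
The braiding $\R$ and the twist $\theta$ are given by
\begin{equation}\label{skew}
\Y_{f\R^{\pm1}}(x,z)y=e^{zL(-1)}\Y_f(y,e^{\mp\pi i}z)x,
\qquad \theta=e^{-2\pi iL(0)}.
\end{equation}
Here $\R^{-1}:XY\to YX$ is the inverse of $\R:YX\to XY$. We write $\R^2$ for
the double braiding, so $\theta_{XY}=\R^2(\theta\bt\theta)$. On $W_a$ the
twist is the scalar $\theta_a=e^{-2\pi ih_a}$.

The graded dual $W'$ is a module by
\[
\langle Y(v,z)w',w\rangle
=\langle w',Y(e^{-zL(1)}z^{-2L(0)}v,-z^{-1})w\rangle ,
\]
so the transpose of $L(n)$ is $(-1)^nL(-n)$. We identify $W''$ with $W$, and
$V'$ with $V$ so that $\langle\one,\one\rangle=1$. The duality morphisms
$\ev_W:W'W\to V$ and $\coev_W:V\to WW'$ are normalized by
$\langle\one,\Y_{\ev_W}(w',1)w\rangle=\langle w',w\rangle$ for lowest weight
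vectors of irreducible modules. They satisfy
\begin{equation}\label{evtwist}
\ev_{W'}=\ev_W\,\R^{\pm1}(\theta^{\pm1}\bt1).
\end{equation}
Bending the legs of a morphism has the following analytic description
\cite[Section 4]{K1}. If $f:XM\to N$ and $f^\wedge:N'X\to M'$ are related by
$\ev_M(f^\wedge\bt1)=\ev_N(1\bt f)$, then for $z>0$
\begin{equation}\label{bend}
\langle n',\Y_f(x,z)m\rangle=
\langle e^{-z^{-1}L(-1)}\Y_{f^\wedge}(n',z^{-1})
e^{-zL(1)}z^{-2L(0)}x,\,m\rangle .
\end{equation}

The irreducible objects of $\CVV$ are the $W_a\otimes W_b$. Morphism spaces,
tensor products and duals are taken factorwise. The braiding is
$\R\otimes\R^{-1}$ and the twist is $\theta\otimes\theta^{-1}$. The functor
$T:\CVV\to\CV$, $M\otimes N\mapsto MN$, is monoidal by
$1\bt\R^{-1}\bt1:M_1N_1M_2N_2\to M_1M_2N_1N_2$.

A Frobenius structure on an algebra $(A,\mu,\eta)$ amounts to a nondegenerate
pairing $\beta:AA\to V$ which is {\it associative}, that is,
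$\beta(\mu\bt1)=\beta(1\bt\mu)$; see \cite{FS}. The counit is
$\beta(\eta\bt1)$, and the copairing $\gamma:V\to AA$ inverse to $\beta$ is
the coproduct of the unit. The structure is {\it symmetric} if
$\beta=\beta\R(\theta\bt1)$. The same applies in $\CVV$.

\subsection{Open-closed field algebras over $V$}

An open-closed field algebra over $V$ \cite{K2} consists of a conformal full
field algebra $(V_{cl},\YY)$ over $V\otimes V$, an open-string vertex operator
algebra $(V_{op},Y_{op},\one_{op})$ over $V$, and an operator
$\YY_{cl\text{-}op}(\xi;z,\zeta)$ on $V_{op}$ for $\xi\in V_{cl}$, holomorphic
in $z\in\HH$ and $\zeta\in-\HH$. We use its axioms only through Theorem
\ref{genus0}.

\begin{defn}
An {\it open-closed $\CV|\CVV$-algebra} consists of a commutative algebra
$(A_{cl},\mu_{cl})$ with trivial twist in $\CVV$, an algebra $(A,\mu,\eta)$
in $\CV$, and an algebra morphism $\iota:T(A_{cl})\to A$ such that
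\[
\mu(\iota\bt1)=\mu(1\bt\iota)(\R\bt1)(1\bt\R^{-1}):MNA\to A
\]
for every summand $M\otimes N$ of $A_{cl}$.
\end{defn}

\begin{thm}[{\cite[Thm.~3.14]{K2}, \cite[Thm.~4.15]{K1}}]\label{genus0}
The categories of open-closed field algebras over $V$ and of open-closed
$\CV|\CVV$-algebras are isomorphic. Under this isomorphism $A_{cl}=V_{cl}$,
$A=V_{op}$, $\YY(\xi;1,1)=\Y_{\mu_{cl}}(\xi,1)$, $Y_{op}=\Y_\mu$, and
\[
\YY_{cl\text{-}op}(m\otimes n;z,\zeta)
=\Y_\mu(\Y_\iota(m,z-\zeta)n,\zeta)
\]
for $|\zeta|>|z-\zeta|$, with $0<\arg(z-\zeta)<\pi$ and $-\pi<\arg\zeta<0$.
The nondegenerate invariant bilinear forms on $V_{cl}$ correspond
bijectively to the symmetric Frobenius structures on $A_{cl}$. The pairing is
$\ev(\varphi_{cl}\bt1)$, where $\varphi_{cl}(\xi)=(\xi,\cdot)_{cl}$.
\end{thm}

Put $j_z(\xi)=\YY_{cl\text{-}op}(\xi;z,\bar z)\one_{op}$. Since
$\Y_\mu(v,\zeta)\one_{op}=e^{\zeta L(-1)}v$, analytic continuation gives
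\begin{equation}\label{jz}
j_z(m\otimes n)=e^{\bar zL(-1)}\Y_\iota(m,z-\bar z)n,
\qquad \arg(z-\bar z)=\pi/2 .
\end{equation}

For $r>0$ one defines $Y_{op}(v,-r)w=e^{-rL(-1)}Y_{op}(w,r)v$. By
(\ref{skew}),
\begin{equation}\label{opp}
Y_{op}(v,-r)=\Y_{\mu\R}(v,e^{\pi i}r).
\end{equation}
A bilinear form on $V_{op}$ is {\it invariant} if both it and its transpose
satisfy
\begin{equation}\label{inv}
(v_3,Y_{op}(v_1,r)v_2)_{op}
=(Y_{op}(e^{-rL(1)}r^{-2L(0)}v_1,-r^{-1})v_3,v_2)_{op}.
\end{equation}

\begin{prop}\label{open}
The nondegenerate invariant bilinear forms on $V_{op}$ correspond bijectively
to the symmetric Frobenius structures on $A$, by
$\beta=\ev_A(\varphi\bt1)$ with $\varphi(v)=(v,\cdot)_{op}$.
\end{prop}
\begin{proof}
Invariance for $v_1\in V$ says that $\varphi:A\to A'$ is a module map. So
consider any module isomorphism $\varphi:A\to A'$. By (\ref{bend}), the
identity (\ref{inv}) is equivalent to $\mu^\wedge(\varphi\bt1)=\varphi\mu$,
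which is the associativity of $\beta$. The transposed form has the pairing
$\beta^t=\ev_{A'}(1\bt\varphi)=\beta\R(\theta\bt1)$. If both pairings are
associative, then
$\beta^t=\beta^t(\eta\bt1)\mu=\beta(1\bt\eta)\mu=\beta$. Conversely, if
$\beta$ is associative and symmetric, both pairings are associative.
\end{proof}

For the rest of the paper we fix an open-closed field algebra over $V$ with
nondegenerate invariant forms on both sectors. For $f:MN\to A$ define
$f^\sharp:AM\to N'$ by $\ev_N(f^\sharp\bt1)=\beta(1\bt f)$. Then
(\ref{bend}) at $z=1$ gives
\begin{equation}\label{sharp}
(v,\Y_f(e^{L(1)}m,1)e^{-L(1)}n)_{op}=\langle\Y_{f^\sharp}(v,1)m,n\rangle .
\end{equation}
Decompose $V_{cl}=\bigoplus_iM_i\otimes N_i$, with $M_i$ irreducible and each
$N_i'$ equal to some $W_a$. The form $(\cdot,\cdot)_{cl}$ determines a dual
decomposition $V_{cl}=\bigoplus_iM_i'\otimes N_i'$. We denote the
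corresponding restrictions of $\iota$ by
\[
\iota_i:M_iN_i\to A,\qquad \check\iota_i:M_i'N_i'\to A .
\]

\section{Cardy condition}

Section 2.1 collects the properties of traces that we need. In Section 2.2
we recall the Cardy condition and identify its two sides.

\subsection{Traces of intertwining operators}

Define $A_j$ by $\log(1+y)=\exp(\sum_{j>0}A_jy^{j+1}\frac d{dy})y$. As in
\cite{H1}, put
\[
\U(q_z)=q_z^{L(0)}e^{-\sum_jA_jL(j)}(2\pi i)^{L(0)},\qquad\arg(2\pi i)=\pi/2,
\]
and write $\U(1)$ for the case $z=0$. We abbreviate
\begin{equation}\label{mod}
\Y_f[x;z]=\Y_f(\U(q_z)x,q_z)=q_z^{L(0)}\Y_f(\U(1)x,1)q_z^{-L(0)}.
\end{equation}
For $f:XM\to M$, and for $g=g_1(1\bt g_2):XYM\to M$ with $g_2:YM\to N$ and
$g_1:XN\to M$, set
\begin{align*}
Z_f(x;\tau)&=\Tr_M\Y_f[x;z]\,q_\tau^{L(0)-c/24},\\
Z_g(x,y;u;\tau)&=\Tr_M\Y_{g_1}[x;z_1]\,\Y_{g_2}[y;z_2]\,q_\tau^{L(0)-c/24},
\qquad u=z_1-z_2 .
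\end{align*}
By (\ref{mod}), the first is independent of $z$, and the second is a double
series in $q_{-u}$ and $q_{u+\tau}$. It does not depend on the factorization
of $g$, since any factorization comes from the one with $g_2=1_{YM}$. The
morphism $g$ also has a one-point trace $Z_g(w;\tau)$ for $w\in XY$. We write
$Z_a$ for $Z_{1_a}$, the case $X=V$, $M=W_a$.

\begin{thm}[Huang \cite{H1}]\label{conv}
The series $Z_f$ converges absolutely for $\tau\in\HH$, and
$Z_f(L(-1)x;\tau)=0$. The series $Z_g$ converges absolutely to a holomorphic
function of $u$ on the strip $\Sigma_\tau=\{-\im\tau<\im u<0\}$. For small
$u\in\Sigma_\tau$ it has the convergent expansion
\begin{equation}\label{ope}
Z_g(x,y;u;\tau)=Z_g(\Y_\bt(x,u)y;\tau),\qquad -\pi<\arg u<0,
\end{equation}
where the one-point trace is applied to each coefficient.
\end{thm}

The branch in (\ref{ope}) is the one for which $2\pi iu$ has argument $0$
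when $u$ is negative imaginary, that is, when $q_{z_1}/q_{z_2}>1$. We also
need two formal identities:
\begin{align}
Z_{g_1(1\bt g_2)}(x,y;u;\tau)&=Z_{g_2(1\bt g_1)}(y,x;-u-\tau;\tau),
\label{cyc}\\
Z_g(x,y;u\pm1;\tau)&=Z_{g(1\bt\R^{\pm2}(\theta^{\pm1}\bt1))}(x,y;u;\tau).
\label{shift}
\end{align}
The first is the cyclicity of the trace. For the second, replacing $z_2$ by
$z_2\mp1$ conjugates $\Y_{g_2}[y;z_2]$ by $\theta^{\pm1}$, and
$\theta_{YM}^{\pm1}(1\bt\theta_M^{\mp1})=\R^{\pm2}(\theta_Y^{\pm1}\bt1)$.

Let $B(X)=\bigoplus_a\Hom(XW_a,W_a)$. A morphism $f:XM\to M$ has a class
$[f]\in B(X)$. Its component $[f]_a$ is the sum of the diagonal blocks of $f$
over the copies of $W_a$ in a decomposition of $M$. The function $Z_f$ depends
only on $[f]$, and linearly. The next fact is standard (compare \cite{H2}).

\begin{lemma}\label{inj}
If $Z_f(x;\tau)=0$ for all $x$ and $\tau$, then $[f]=0$.
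\end{lemma}
\begin{proof}
Suppose not, and let $h$ be the least $h_a$ with $[f]_a\ne0$. Let $o_a(x)$ be
the component of $\Y_{[f]_a}(x,1)$ from the lowest weight space of $W_a$ to
itself. As $\U(1)$ is invertible, the coefficient of $q_\tau^{h-c/24}$ gives
$\sum_{h_a=h}\Tr o_a(x)=0$ for all $x$. For $v\in V$ the Frenkel--Zhu product
satisfies $o_a(v*x)=o(v)o_a(x)$, where $o(v)$ is the zero mode \cite{FZ}. The
lowest weight spaces are inequivalent irreducible modules for Zhu's algebra,
so $o(v)$ can be prescribed arbitrarily on all of them at once. Thus $o_a=0$
whenever $h_a=h$. But $o_a$ determines $\Y_{[f]_a}$ \cite{L}, a contradiction.
\end{proof}

For $\tau\in\HH$ with $\phi=\arg\tau\in(0,\pi)$, put
\[
\lambda_\pm=\pm\tau',\qquad \arg\lambda_+=\pi-\phi,\qquad \arg\lambda_-=-\phi,
\]
and consider the period parallelograms
\[
\Pi_\pm=\{\mp t-s\tau:0<s,t<1\}.
\]
We have $\Pi_\pm\subset\Sigma_\tau$ and
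$\lambda_\pm\Pi_\pm\subset\Sigma_{\tau'}$. The argument of $u$, taken in
$(-\pi,0)$, lies in $(-\pi,\phi-\pi)$ on $\Pi_+$ and in $(\phi-\pi,0)$ on
$\Pi_-$. Hence
\begin{equation}\label{args}
-\pi<\arg\lambda_\pm+\arg u<0\qquad\text{for }u\in\Pi_\pm .
\end{equation}

\begin{lemma}\label{corner}
Fix $\tau$, a sign, and morphisms $g:XYM\to M$ and $k:XYN\to N$. Then
\[
Z_g(\lambda_\pm^{L(0)}x,\lambda_\pm^{L(0)}y;\lambda_\pm u;\tau')
=Z_k(x,y;u;\tau)
\]
for all $x,y$ and $u\in\Pi_\pm$ if and only if
$Z_g(\lambda_\pm^{L(0)}w;\tau')=Z_k(w;\tau)$ for all $w\in XY$.
\end{lemma}
\begin{proof}
Both sides are holomorphic on $\Pi_\pm$. By (\ref{ope}), (\ref{scale}) and
(\ref{args}), their expansions at the corner $0$ are
$Z_g(\lambda_\pm^{L(0)}\Y_\bt(x,u)y;\tau')$ and $Z_k(\Y_\bt(x,u)y;\tau)$.
Expansions in real powers of $u$ are unique, and the coefficients of $\Y_\bt$
span $XY$.
\end{proof}

\subsection{The two channels}

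On $V_{cl}$ put $E=e^{L(1)}\otimes e^{L(1)}$ and
$\Lambda(w)=w^{L(0)}\otimes\bar w^{L(0)}$, where $\arg\bar w=-\arg w$. The
twist of $V_{cl}$ is trivial, so $\Lambda(w)$ does not depend on the choice of
$\arg w$.

Let $\tau$ be purely imaginary. Take $s_1,s_2$ with $\re s_1=0$,
$\re s_2=\frac12$ and $0<\im s_1<\im s_2<\im\tau$. Take also $z_1,z_2\in\HH$
and $0<r<1$. Put $p_k=q_{\tau's_k}$ and $y_k=z_k-\bar z_k$, where $y_k$ and
$\tau'$ have argument $\pi/2$. The local coordinates on the two discs give
the operators
\begin{align*}
T_1&=\Lambda(y_1)E\Lambda(r/p_1),&
T_2&=e^{\bar z_1L(1)}y_1^{-L(0)}\U(1)\tau'^{L(0)},\\
T_3&=\Lambda(-y_2)E^{-1}\Lambda(p_2/r),&
T_4&=e^{z_2L(1)}(e^{\pi i}y_2)^{-L(0)}\U(1)\tau'^{L(0)}.
\end{align*}

\begin{defn}[\cite{K3}]
The {\it Cardy condition} holds if, for all such parameters and all
$v_1,v_2\in V_{op}$, both sides of
\begin{align}
&\Tr_{V_{op}}Y_{op}(\U(q_{s_1})v_1,q_{s_1})\,
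Y_{op}(\U(q_{s_2})\theta v_2,q_{s_2})\,q_\tau^{L(0)-c/24}\notag\\
&\qquad=q_{\tau'}^{-c/24}\sum_\alpha
(T_2v_1,j_{z_1}(T_1\xi_\alpha))_{op}\,
(T_4v_2,j_{z_2}(T_3\xi^\alpha))_{op}\label{cardy}
\end{align}
converge absolutely and are equal. Here $\xi_\alpha$ and $\xi^\alpha$ are
dual homogeneous bases of $V_{cl}$, and the sum is grouped by weights.
\end{defn}

The right side is the inner product of two boundary states that appears in
\cite{K3}, expanded in a basis. We first evaluate its two factors.

\begin{lemma}\label{disc}
Let $f:MN\to A$ be the restriction of $\iota$ to a summand $M\otimes N$ of
$V_{cl}$. Let $z\in\HH$ and $y=z-\bar z$. Then
\begin{align*}
\big(e^{\bar zL(1)}y^{-L(0)}v,\ j_z(\Lambda(y)E(m\otimes n))\big)_{op}
&=\langle\Y_{f^\sharp}(v,1)m,\ e^{-\pi iL(0)}n\rangle,\\
\big(e^{zL(1)}y^{-L(0)}e^{\pi iL(0)}v,\
j_z(\Lambda(y)E\Lambda(-1)(m\otimes n))\big)_{op}
&=\langle\Y_{(f\R^{-1})^\sharp}(v,1)e^{\pi iL(0)}n,\ m\rangle .
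\end{align*}
\end{lemma}
\begin{proof}
We have $\bar y=e^{-\pi i}y$, and conjugation by $e^{\pi iL(0)}$ changes the
sign of $L(\pm1)$. So (\ref{jz}) and (\ref{scale}) give
\[
j_z(\Lambda(y)E(m\otimes n))=e^{\bar zL(-1)}y^{L(0)}\,
\Y_f(e^{L(1)}m,1)e^{-L(1)}e^{-\pi iL(0)}n .
\]
The adjoint of $L(-1)$ is $-L(1)$, so the first identity follows from
(\ref{sharp}).

For the second, use $\Lambda(-1)=e^{-\pi iL(0)}\otimes e^{\pi iL(0)}$ and
$y^{L(0)}e^{yL(1)}y^{-L(0)}=e^{L(1)}$. The left side becomes
\begin{align*}
&\big(e^{L(1)}e^{\pi iL(0)}v,\
\Y_f(e^{L(1)}e^{-\pi iL(0)}m,1)e^{-L(1)}n\big)_{op}\\
&\qquad=\big(v,\ e^{L(-1)}\Y_f(e^{-L(1)}m,e^{\pi i})
e^{L(1)}e^{\pi iL(0)}n\big)_{op}\\
&\qquad=\big(v,\ \Y_{f\R^{-1}}(e^{L(1)}e^{\pi iL(0)}n,1)e^{-L(1)}m\big)_{op},
\end{align*}
by (\ref{scale}) and (\ref{skew}). Now apply (\ref{sharp}) again.
\end{proof}

Define
\[
g_{op}=\mu(1\bt\mu\R):AAA\to A,\qquad
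g_i=\iota_i^\sharp\big(1\bt(\check\iota_i\R^{-1})^\sharp\big):AAN_i'\to N_i',
\]
and let $g_{cl}=\bigoplus_ig_i$.

\begin{prop}\label{channels}
The series in {\rm(\ref{cardy})} always converge absolutely. The Cardy
condition holds if and only if
\[
Z_{g_{cl}}(\lambda_+^{L(0)}w;\tau')=Z_{g_{op}}(w;\tau)
\qquad\text{for all }w\in AA,\ \tau\in\HH .
\]
\end{prop}
\begin{proof}
Replace $v_2$ by $\theta^{-1}v_2$ in (\ref{cardy}), and put $u=s_1-s_2$. Since
$q_{s_2}=e^{\pi i}|q_{s_2}|$, formula (\ref{opp}) shows that the left side is
$Z_{g_{op}}(v_1,v_2;u;\tau)$.

On the right, let $\xi_\alpha$ run through bases of the $M_i\otimes N_i$, so
that $\xi^\alpha$ runs through the dual bases of the $M_i'\otimes N_i'$. Put
$\tilde v_k=\U(1)\tau'^{L(0)}v_k$. Then
\[
T_3=\Lambda(y_2)E\Lambda(-1)\Lambda(p_2/r),\qquad
T_4\theta^{-1}v_2=e^{z_2L(1)}y_2^{-L(0)}e^{\pi iL(0)}\tilde v_2 ,
\]
so the two factors are given by Lemma \ref{disc}. When we sum over the bases,
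the powers of $r$ cancel, and so do the factors $e^{\pm\pi iL(0)}$. The $i$-th
summand contributes
\[
q_{\tau'}^{-c/24}\Tr_{N_i'}\ \bar p_1^{\,-L(0)}\,
\Y_{\iota_i^\sharp}(\tilde v_1,1)\,p_1^{-L(0)}p_2^{L(0)}\,
\Y_{(\check\iota_i\R^{-1})^\sharp}(\tilde v_2,1)\,\bar p_2^{\,L(0)} .
\]
Take $\log p_k=2\pi i\tau's_k$. The conditions on $\re s_k$ give
$\bar p_1^{\,-L(0)}=p_1^{L(0)}$ and
$\bar p_2^{\,L(0)}=p_2^{-L(0)}q_{\tau'}^{L(0)}$. By (\ref{mod}), the right
side of (\ref{cardy}) is therefore
$Z_{g_{cl}}(\tau'^{L(0)}v_1,\tau'^{L(0)}v_2;\tau'u;\tau')$.

Both series converge by Theorem \ref{conv}. (The second converges whatever
$\im s_1$ and $\im s_2$ are, because $\im(\tau'u)=-\frac12\im\tau'$.) The
point $u$ ranges over a segment in $\Pi_+$, so equality for these $u$ is
equality on $\Pi_+$. Lemma \ref{corner} turns it into the stated identity for
purely imaginary $\tau$. Both sides of that identity are holomorphic in
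$\tau$, so it then holds on $\HH$.
\end{proof}

\section{The modular transformation $S$}

In Section 3.1 we express the transform of an arbitrary trace through that of
the vacuum trace. In Section 3.2 we determine the latter. The only modular
invariance theorem that we invoke is the following.

\begin{thm}[Zhu \cite{Z}; see also \cite{DLM}]\label{zhu}
For each $\sigma\in SL(2,\mathbb Z)$ there is a matrix $\rho(\sigma)$ such
that, for all $v\in V$,
\[
Z_b\big((\sigma_{21}\tau+\sigma_{22})^{-L(0)}v;\sigma\tau\big)
=\sum_a\rho(\sigma)_{ba}Z_a(v;\tau).
\]
\end{thm}

By Lemma \ref{inj} the matrices are unique, so $\rho$ is a representation. Put
\[
\rho^\pm=\rho\begin{pmatrix}0&\pm1\\ \mp1&0\end{pmatrix},\qquad
\mathsf T=\rho\begin{pmatrix}1&1\\0&1\end{pmatrix}
=\mathrm{diag}(\kappa\theta_a^{-1}),\qquad\kappa=e^{-2\pi ic/24}.
\]
Thus $Z_b(\lambda_\pm^{L(0)}v;\tau')=\sum_a\rho^\pm_{ba}Z_a(v;\tau)$.

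\subsection{Two corners of a parallelogram}

For $f:XM\to M$ and an object $U$, define
\begin{equation}\label{H}
H_U^\pm(f)=(\ev_{M'}\bt1_U)(f\bt\R^{\pm2}_{M',U})(1_X\bt\coev_M\bt1_U)
:XU\to U .
\end{equation}
In graphical terms, the $M$-strand of $f$ is closed into a loop linked with
$U$. By naturality, $H_U^\pm(f)$ depends only on $[f]$. We write $H_a^\pm$
when $U=W_a$.

\begin{lemma}\label{key}
$Z_f(\lambda_\pm^{L(0)}x;\tau')=\sum_a\rho_{0a}^\pm Z_{H_a^\pm(f)}(x;\tau)$.
\end{lemma}
\begin{proof}
We may assume that $M$ is irreducible. Then $\theta$ is the same scalar
$\theta_M$ on $M$ and on $M'$. Put
\[
g=1_M\bt\ev_M:MM'M\to M,\qquad
k_a=(\ev_{M'}\bt1_a)(1_M\bt\R^{\pm2}):MM'W_a\to W_a .
\]
Let $u\in\Pi_\pm$ be close to the corner $\mp1$. Then $\varepsilon=u\pm1$ is a
small element of $\Pi_\mp$; take its argument in $(-\pi,0)$. We have
$-\lambda_\pm u-\tau'=\lambda_\mp\varepsilon$ and
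$\lambda_\mp=e^{\mp\pi i}\lambda_\pm$. For $m\in M$ and $m'\in M'$,
\begin{align*}
Z_g(\lambda_\pm^{L(0)}m,\lambda_\pm^{L(0)}m';\lambda_\pm u;\tau')
&=Z_{\ev_M\bt1_V}(\lambda_\pm^{L(0)}m',\lambda_\pm^{L(0)}m;
\lambda_\mp\varepsilon;\tau')\\
&=Z_0\big(\lambda_\pm^{L(0)}\Y_{\ev_M}(m',e^{\mp\pi i}\varepsilon)m;\tau'\big)\\
&=\theta_M^{\mp1}Z_0\big(\lambda_\pm^{L(0)}\Y_{\ev_{M'}}(m,\varepsilon)m';
\tau'\big)\\
&=\theta_M^{\mp1}\sum_a\rho_{0a}^\pm
Z_{\ev_{M'}\bt1_a}(m,m';\varepsilon;\tau)\\
&=\sum_a\rho_{0a}^\pm Z_{k_a}(m,m';u;\tau).
\end{align*}
The first step is (\ref{cyc}). The second is (\ref{ope}) and (\ref{scale}),
on the branch given by (\ref{args}). The third uses (\ref{skew}),
(\ref{evtwist}) and the vanishing of $Z_0$ on $L(-1)V$. The fourth is Theorem
\ref{zhu}, applied to each coefficient, followed by (\ref{ope}). The last is
(\ref{shift}).

The first and last expressions are holomorphic on $\Pi_\pm$, so they agree on
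all of it. Lemma \ref{corner}, with $k=\bigoplus_a\rho^\pm_{0a}k_a$, gives
\[
Z_g(\lambda_\pm^{L(0)}w;\tau')=\sum_a\rho_{0a}^\pm Z_{k_a}(w;\tau)
\qquad(w\in MM').
\]
Take $w=\hat f(x)$, where $\hat f=(f\bt1)(1\bt\coev_M):X\to MM'$. Since
$g(\hat f\bt1)=f$ and $k_a(\hat f\bt1)=H_a^\pm(f)$, the lemma follows.
\end{proof}

\subsection{The constants}

Let $G_\pm=\sum_a\theta_a^{\pm1}d_a^2$ and $D_\pm=e^{\pm2\pi ic/8}G_\pm$.

\begin{lemma}\label{const}
The numbers $D_+$ and $D_-$ have a common nonzero value $D$, and
$\rho^\pm_{0a}=d_a/D$. Moreover $D^2=\sum_ad_a^2$.
\end{lemma}
\begin{proof}
Fix a sign. Let $t_{ba}$ be the categorical trace of $\R^{\pm2}$ on
$W_b'W_a$, and let $x_a=\rho_{0a}^\pm/d_a$. Since
$H_a^\pm(1_b)=(t_{ba}/d_a)1_a$, Lemmas \ref{key} and \ref{inj} give
$\rho^\pm_{ba}=t_{ba}x_a$. As $\rho^\pm$ is invertible, so is the matrix $t$,
and $x_0\neq0$. Note that $t_{b0}=d_b$.

The relation
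$\rho^\pm\mathsf T^{\mp1}\rho^\pm=\mathsf T^{\pm1}\rho^\pm\mathsf T^{\pm1}$
comes from $SL(2,\mathbb Z)$. Its $(b,0)$ entry, divided by
$\kappa^{\mp1}x_0$, is
\[
\sum_at_{ba}\theta_a^{\pm1}d_a\,x_a=\kappa^{\pm3}\theta_b^{\mp1}d_b .
\]
On the other hand, let $n_{ba}^k$ be the multiplicity of $W_k$ in $W_b'W_a$.
Then $t_{ba}=(\theta_a\theta_b)^{\mp1}\sum_kn_{ba}^k\theta_k^{\pm1}d_k$ and
$\sum_an_{ba}^kd_a=d_bd_k$. This gives the familiar identity
\cite[Section 3.1]{BK}
\[
\sum_at_{ba}\theta_a^{\pm1}d_a=G_\pm\theta_b^{\mp1}d_b .
\]
Since $t$ is invertible, the two displays imply $G_\pm x_a=\kappa^{\pm3}$ for
every $a$. So $D_\pm\ne0$ and $\rho_{0a}^\pm=\rho_{a0}^\pm=d_a/D_\pm$.

For both signs the nonzero function $Z_0(\one;\tau')$ equals
$D_\pm^{-1}\sum_ad_aZ_a(\one;\tau)$, so $D_+=D_-$. The last assertion is the
$(0,0)$ entry of $\rho^+\rho^-=1$.
\end{proof}

\begin{thm}\label{S}
Define operators $S^\pm$ on $B(X)$ by
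$(S^\pm[f])_a=\frac{d_a}{D}H_a^\pm(f)$. Then
\[
Z_f(\lambda_\pm^{L(0)}x;\tau')=Z_{S^\pm[f]}(x;\tau),
\]
and $S^+$ and $S^-$ are inverse to each other.
\end{thm}
\begin{proof}
The formula combines Lemmas \ref{key} and \ref{const}. Applying it twice gives
\[
Z_{S^-S^+[f]}(x;\tau)=Z_{S^+[f]}(\tau^{-L(0)}x;\tau')=Z_f(x;\tau).
\]
So $S^-S^+=1$ on the finite-dimensional space $B(X)$, by Lemma \ref{inj}.
\end{proof}

\begin{rema}
$S^+$ is the operator $S$ of \cite{K3}, and $D$ is the constant used there,
provided the Gauss sums in \cite{K3} are formed with $\theta_a^{\pm1}$. The
arXiv version prints $e^{\pm2\pi ih_a}$ instead. That sign has to be reversed
for $D^2=\sum_ad_a^2$ to hold, as the Ising model shows.
\end{rema}

\section{Categorical formulations}

We apply Theorem \ref{S} to modular invariance in Section 4.1 and to the
Cardy condition in Section 4.2.

\subsection{Modular invariance}

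The one-point function of $V_{cl}$ on the torus is
\[
Z_{cl}(\xi;\tau)=\Tr_{V_{cl}}
\YY\big((\U(1)\otimes\U(1)e^{-\pi iL(0)})\xi;1,1\big)\,
q_\tau^{L(0)-c/24}\otimes\overline{q_\tau}^{\,L(0)-c/24}.
\]
Here $\U(1)e^{-\pi iL(0)}$ is $\U(1)$ with $2\pi i$ replaced by its conjugate.
This function is invariant under $\tau\mapsto\tau+1$, because the twist is
trivial. The {\it modular invariance condition} is
\begin{equation}\label{modinv}
Z_{cl}(\Lambda(\tau')\xi;\tau')=Z_{cl}(\xi;\tau).
\end{equation}
(By \cite[Section 3]{HK2}, it is equivalent to the modular invariance of all
$n$-point functions on the torus.) The class $[f]$ and formula (\ref{H}) make
sense in $\CVV$ as well.

\begin{prop}\label{closed}
Condition {\rm(\ref{modinv})} holds if and only if, for every irreducible
$U\in\CVV$,
\begin{equation}\label{catmod}
\frac{\dim U}{D^2}\,H_U^+(\mu_{cl})=[\mu_{cl}]_U .
\end{equation}
\end{prop}
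\begin{proof}
Restrict to a summand $M\otimes N$ of $V_{cl}$, and write
$[\mu_{cl}]=\sum_kf_k\otimes\tilde f_k$ in $B(M)\otimes B(N)$. With
$\tilde\tau=-\bar\tau\in\HH$ we have
\[
Z_{cl}(m\otimes n;\tau)=\sum_kZ_{f_k}(m;\tau)\,
Z_{\tilde f_k}(e^{-\pi iL(0)}n;\tilde\tau).
\]
Replacing $\tau$ by $\tau'$ replaces $\tilde\tau$ by $-1/\tilde\tau$. The
conjugate of $\lambda_+(\tau)$ is $\lambda_-(\tilde\tau)$, including its
argument. So, by Theorem \ref{S}, the left side of (\ref{modinv}) is the same
sum formed from $(S^+\otimes S^-)[\mu_{cl}]$.

A holomorphic function of $(\tau,\tilde\tau)\in\HH^2$ that vanishes for
$\tilde\tau=-\bar\tau$ is zero. By Lemma \ref{inj}, (\ref{modinv}) is
therefore equivalent to $(S^+\otimes S^-)[\mu_{cl}]=[\mu_{cl}]$. This is
(\ref{catmod}), since the braiding $\R\otimes\R^{-1}$ gives
$H^+_{W_a\otimes W_b}=H_a^+\otimes H_b^-$.
\end{proof}

\subsection{Cardy $\CV|\CVV$-algebras}

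The monoidal functor $T$ carries the pairing of $A_{cl}$ to a pairing
$\beta_T$ on $T(A_{cl})$. Let $\iota^*:A\to T(A_{cl})$ be the adjoint of
$\iota$, defined by $\beta_T(\iota^*\bt1)=\beta(1\bt\iota)$. Its component
$\iota_i^*:A\to M_iN_i$ is characterized by the following identity on
$AM_i'N_i'$:
\begin{equation}\label{adj}
(\ev_{M_i'}\bt\ev_{N_i'})(1\bt\R^{-1}\bt1)(\iota_i^*\bt1\bt1)
=\beta(1\bt\check\iota_i).
\end{equation}
For $a\in\I$ define two endomorphisms of $AW_a$:
\begin{align*}
K_a&=\sum_{i:\,N_i=W_a'}(\iota_i\bt1_a)
\big(1_{M_i}\bt(\coev_{W_a'}\circ\ev_{W_a})\big)(\iota_i^*\bt1_a),\\
P_a&=(\mu\bt1_a)(\mu\R\bt\R^{-2}_{A,W_a})(1_A\bt\gamma\bt1_a).
\end{align*}
The first passes through the closed sector. The second is a loop of $A$,
linked with $W_a$.

\begin{defn}[\cite{K3}]
A {\it Cardy $\CV|\CVV$-algebra} is an open-closed $\CV|\CVV$-algebra with
symmetric Frobenius structures on $A_{cl}$ and $A$, such that (\ref{catmod})
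holds and
\begin{equation}\label{catcardy}
K_a=\frac{d_a}{D}\,P_a\qquad\text{for all }a\in\I .
\end{equation}
\end{defn}

\begin{prop}\label{final}
The Cardy condition {\rm(\ref{cardy})} is equivalent to
{\rm(\ref{catcardy})}.
\end{prop}
\begin{proof}
By Proposition \ref{channels}, Theorem \ref{S} and Lemma \ref{inj}, the Cardy
condition says that $S^+[g_{cl}]=[g_{op}]$, or equivalently that
\[
[g_{cl}]_a=\frac{d_a}{D}\,H_a^-(g_{op})\qquad\text{for all }a\in\I .
\]
As $\beta$ is nondegenerate, it suffices to prove that
\begin{equation}\label{last}
[g_{cl}]_a=(\beta\bt1_a)(1_A\bt K_a),\qquad
H_a^-(g_{op})=(\beta\bt1_a)(1_A\bt P_a).
\end{equation}

Precompose (\ref{adj}) with $1\bt\R^{-1}:AN_i'M_i'\to AM_i'N_i'$. The two
inverse braidings then combine into the inverse braiding of $N_iN_i'$ with
$M_i'$. By naturality, this disappears against $\ev_{N_i'}:N_iN_i'\to V$.
Hence
\[
(\check\iota_i\R^{-1})^\sharp=(1\bt\ev_{N_i'})(\iota_i^*\bt1).
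\]
Directly from its definition,
$\iota_i^\sharp=(\beta\bt1)(1\bt\iota_i\bt1)(1\bt1\bt\coev_{N_i})$.
Substituting both formulas into $g_i$ gives the first identity in
(\ref{last}).

Use $\varphi$ to identify $A'$ with $A$. Then $\coev_A$ becomes $\gamma$, and
$\ev_{A'}$ becomes $\beta^t=\beta$. So
\[
H_a^-(g_{op})=(\beta\bt1_a)\big(\mu(1\bt\mu\R)\bt\R^{-2}_{A,W_a}\big)
(1\bt1\bt\gamma\bt1_a).
\]
The second identity in (\ref{last}) now follows from
$\beta(\mu\bt1)=\beta(1\bt\mu)$.
\end{proof}

In the following theorem, morphisms are those of Theorem \ref{genus0} which
preserve the bilinear forms, respectively the counits. If one also requires
the coproducts to be preserved, both categories are restricted to their
isomorphisms.

\begin{thm}[Kong \cite{K3}]\label{main}
Consider the open-closed field algebras over $V$ which have nondegenerate
invariant bilinear forms on both sectors and satisfy the modular invariance
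condition and the Cardy condition. Their category is isomorphic to the
category of Cardy $\CV|\CVV$-algebras.
\end{thm}
\begin{proof}
Theorem \ref{genus0} and Proposition \ref{open} identify open-closed field
algebras with nondegenerate invariant forms and open-closed
$\CV|\CVV$-algebras with symmetric Frobenius structures. This identification
respects morphisms: each pairing is the composite of the multiplication and
the counit, so an algebra morphism preserves the pairing exactly when it
preserves the counit. By Propositions \ref{closed} and \ref{final}, the
conditions (\ref{modinv}) and (\ref{cardy}) correspond to (\ref{catmod}) and
(\ref{catcardy}). The isomorphism therefore restricts to the two full
subcategories in the statement.
\end{proof}

\end{document}
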